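\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\sm}{\setminus}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Even holes in graphs with complete bipartite induced minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph with a $K_{3,4}$ induced minor has an even hole. More precisely, it contains a theta, a prism, an even wheel or a hole of length four. The last outcome can be dropped if $K_{3,4}$ is replaced by $K_{3,5}$, and the last two if it is replaced by $K_{4,45}$.

Chudnovsky, Hatzel, Korhonen, Trotignon and Wiederrecht proved that a $K_{3,4}$ induced minor forces a theta, a prism or a pyramid. They asked whether the pyramid is needed, and conjectured that no even-hole-free graph has a $K_{3,3}$ induced minor. We show that the pyramid is needed for every $K_{3,t}$, and we disprove the conjecture. This determines all complete bipartite induced minors of even-hole-free graphs.
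\end{abstract}

\section{Introduction}

All graphs are finite and simple. A graph \emph{contains} another if it has it as an induced subgraph, and its \emph{induced minors} are the graphs obtained from it by vertex deletions and edge contractions. A \emph{hole} is a chordless cycle of length at least four.

A \emph{theta} consists of two \emph{branch vertices} joined by three paths, a \emph{pyramid} of a vertex and a triangle joined by three paths, and a \emph{prism} of two triangles joined by three paths. In each case the paths are disjoint, apart from common ends in thetas and pyramids, and any two of them induce a hole. As in~\cite{CHKTW}, one path of a prism may have length zero. An \emph{even wheel} consists of a hole and a vertex with an even number, at least four, of neighbors in it. Thetas, prisms and even wheels contain even holes, while pyramids need not.

Our starting point is the following result.

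\begin{theorem}[Chudnovsky, Hatzel, Korhonen, Trotignon and Wiederrecht \cite{CHKTW}]\label{th:old}
Every graph with a $K_{3,4}$ induced minor contains a theta, a prism or a pyramid.
\end{theorem}

Because of the pyramid, this theorem applies to an even-hole-free graph only when that graph is also pyramid-free. The authors of~\cite{CHKTW} asked whether the pyramid can be omitted. They also conjectured \cite[Conjecture~6.1]{CHKTW} that (theta, prism, even wheel)-free graphs, and in particular even-hole-free graphs, have no $K_{3,3}$ induced minor.

Chudnovsky, Hajebi and Spirkl~\cite{CHS} described the unavoidable induced subgraphs of graphs with a sufficiently large complete bipartite induced minor. Their theorem implies that (theta, prism)-free graphs exclude $K_{t,t}$ for some large $t$. In support of the conjecture, the recent preprint~\cite{LW} shows that all bipartite induced minors of the even-hole-free layered wheels studied there are planar.

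We prove three theorems in which pyramids do not appear.

\begin{theorem}\label{th:34}
Every graph with a $K_{3,4}$ induced minor contains a theta, a prism, an even wheel or a hole of length four. In particular, it contains an even hole.
\end{theorem}

\begin{theorem}\label{th:35}
Every graph with a $K_{3,5}$ induced minor contains a theta, a prism or an even wheel.
\end{theorem}

\begin{theorem}\label{th:445}
Every graph with a $K_{4,45}$ induced minor contains a theta or a prism.
\end{theorem}

Theorems~\ref{th:old} and~\ref{th:34} combine as follows: a (theta, prism)-free graph with a $K_{3,4}$ induced minor contains not only a pyramid, but also an even wheel or a hole of length four.

The next theorem shows that Theorems~\ref{th:34} and~\ref{th:35} are best possible, and that the $4$ in Theorem~\ref{th:445} cannot be lowered. Its first item disproves the conjecture, and its third item answers the question on pyramids. We do not believe that $45$ is optimal.

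\begin{theorem}\label{th:ex}
There exist:
\begin{enumerate}
\item[(i)] an even-hole-free graph on $14$ vertices with a $K_{3,3}$ induced minor;
\item[(ii)] a (theta, prism, even wheel)-free graph on $15$ vertices with a $K_{3,4}$ induced minor;
\item[(iii)] for every $t\ge 3$, a (theta, prism)-free graph with a $K_{3,t}$ induced minor.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $1\le s\le t$. Then $K_{s,t}$ is an induced minor of some even-hole-free graph if and only if $s\le2$ or $s=t=3$.
\end{corollary}

Only $s\le 2$ needs a comment. Join a new vertex to each vertex of $K_t$ by a path of length two. All holes then have length five, and contracting $K_t$ gives $K_{2,t}$.

\subsection*{Outline of the proof}

A graph is \emph{odd-signable} if its edges can be given weights in $\mathbb Z_2$ so that all chordless cycles, including triangles, have weight~$1$. We use the following consequence of a theorem of Truemper~\cite{T}. It holds with either convention for prisms, because a prism with a path of length zero is an even wheel.

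\begin{theorem}[Conforti, Cornu\'ejols, Kapoor and Vu\v skovi\'c \cite{CCKV}]\label{th:sign}
A graph is odd-signable if and only if it is (theta, prism, even wheel)-free.
\end{theorem}

As in~\cite{CHKTW}, we study minimal branch sets and their private neighbors. There, a branch set is classified as a path, a claw or a triangle. We replace this classification by a sign in $\mathbb Z_2$. The three branch sets on one side of $K_{3,3}$ would need pairwise different signs, which is absurd. The argument fails only when no single vertex meets all edges between two branch sets. Such \emph{thick} pairs give our counterexamples, and most of the work is to control them.

\subsection*{Outline of the paper}

Section~\ref{s:sign} introduces signs, Section~\ref{s:33} describes the models of $K_{3,3}$, and Section~\ref{s:red} gives a normal form for models of $K_{3,t}$. Theorems~\ref{th:34}--\ref{th:ex} are proved in Sections~\ref{s:34}--\ref{s:ex}, in this order. Section~\ref{s:open} lists what remains open.

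\subsection*{Notation}

Paths are induced, and we identify a set of vertices with the subgraph it induces. Two disjoint sets \emph{see} each other if some edge joins them, and are \emph{anticomplete} otherwise. A \emph{$U$--$V$ link} is a path $p\dots p'$, disjoint from $U\cup V$, in which only $p$ sees $U$ and only $p'$ sees $V$. We call $p$ its \emph{$U$-end} and $p'$ its \emph{$V$-end}; possibly $p=p'$. A connected set that sees $U$ and $V$ contains a $U$--$V$ link.

A \emph{model} of a graph $F$ consists of disjoint connected \emph{branch sets}, one for each vertex of $F$, such that two of them see each other exactly when the vertices are adjacent. It exists exactly when $F$ is an induced minor. We use the branch sets as names for the vertices of $F$. A model is \emph{minimal} if no branch set has a connected proper subset that sees all its neighbors in $F$. In a model of $K_{s,t}$, the $s$ branch sets of the first side are the \emph{columns} and the other $t$ are the \emph{rows}. When $s=3$, the columns are $X,Y,Z$.

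\section{Signs}\label{s:sign}

\begin{lemma}\label{l:priv}
Let $k\ge3$ and let $S$ be a connected set that is minimal subject to seeing each of $U_1,\dots,U_k$. If $|S|\ge2$, then every non-cut vertex of $S$ is the only vertex of $S$ that sees some $U_i$, which we call \emph{private} to it. If each of $U_3,\dots,U_k$ is seen by at least two vertices of $S$, then $S$ is a $U_1$--$U_2$ link.
\end{lemma}

\begin{proof}
A non-cut vertex with no private set could be deleted. The second statement follows, since a connected graph on at least two vertices has at least two non-cut vertices, and has exactly two only if it is a path.
\end{proof}

Consider a model of a triangle-free graph $F$. An edge $SU$ of $F$ is \emph{thin} if some vertex of $S\cup U$ meets all edges between $S$ and $U$. We then fix such a vertex and call it the \emph{port} of $SU$. Other edges are \emph{thick}, and a model is \emph{thin} if it has no thick edge. When $S$ and $U$ have degree three, a thin edge $SU$ is \emph{unavoidable} if every link in $S$ between the two other neighbors of $S$ sees every link in $U$ between the two other neighbors of $U$.

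From here to the end of Section~\ref{s:35}, we work in an odd-signable graph $G$ with a fixed weighting, and we compute in $\mathbb Z_2$. Note that $G$ is theta-free.

Let $SU$ and $SV$ be thin edges. Take a $U$--$V$ link in $S$, and add to it those of the two ports that lie outside $S$. This gives a path between the ports, whose weight we denote by $w_S(U,V)$. If $K$ is a cycle of $F$ whose edges are thin, then links chosen in its branch sets form a cycle of $G$. The weight of this cycle is the sum of the numbers $w_S$ along $K$, and each of its chords joins the two ends of a chord of $K$.

Suppose that $S$ has three neighbors $U,V,W$, joined to it by thin edges. The \emph{sign} of $S$ is
\[\sigma(S)=w_S(U,V)+w_S(V,W)+w_S(U,W).\]
In a thin model of $K_{2,3}$, the number $w_S(U,V)$ does not depend on the link, since every choice closes a hole with fixed links in three other branch sets. Every set whose sign we use occurs, with the same ports, in a thin model of $K_{2,3}$. So all our signs are well defined.

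If an edge of $F$ has two possible ports, then it corresponds to a single edge of $G$, and the choice does not affect the sign. Moreover, $\sigma(S)$ does not change when a neighbor of $S$ is replaced by a subset that still sees $S$.

\begin{lemma}\label{l:basic}
Let $S,U,V,W$ be as above.
\begin{enumerate}
\item[(i)] If the port of $SW$ lies on a $U$--$V$ link in $S$, then $\sigma(S)=0$.
\item[(ii)] If $S$ is a $U$--$V$ link and the port of $SW$ is a vertex $v\in W$ with $k$ neighbors in $S$, then $\sigma(S)=k-1$.
\item[(iii)] In a thin model of $K_{2,3}$, the two branch sets of degree three have different signs.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the port splits the link into a $U$--$W$ link and a $W$--$V$ link. In (ii), $\sigma(S)$ is the sum of the weights of the $k-1$ chordless cycles formed by $v$ and the subpaths between its consecutive neighbors. In (iii), the sum of the two signs is the sum of the weights of three holes.
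\end{proof}

The \emph{domino} is a cycle of length six with one chord, which joins opposite vertices. We describe a model of it by listing the cycle and naming the chord.

\begin{lemma}\label{l:dom}
Consider a model of the domino with chord $SU$ in which all edges at $S$ and $U$ are thin. If $\sigma(S)=\sigma(U)$, then both signs are $0$ and $SU$ is unavoidable.
\end{lemma}

\begin{proof}
Replace the four other branch sets by links, so that the model is thin. Choose any links $P\subseteq S$ and $Q\subseteq U$ for the cycle of length six. The two cycles of length four give holes. The weight of the cycle through $P$ and $Q$ is the sum of the weights of these holes and of $\sigma(S)+\sigma(U)$, so it is $0$. Hence this cycle has a chord, and $P$ sees $Q$. The port of $SU$ therefore lies on $P$ or $Q$, and Lemma~\ref{l:basic}(i) applies.
\end{proof}

\begin{lemma}\label{l:K}
Consider a thin model of $K_{3,3}$ minus an edge, with rows $A,B,R$ and columns $X,Z,T$, where $RT$ is the missing edge. Exactly one of $A,B$ and exactly one of $X,Z$ have sign $0$, and the edge between these two sets is unavoidable.
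\end{lemma}

\begin{proof}
By Lemma~\ref{l:basic}(iii), we may assume that $\sigma(A)=\sigma(X)=1$ and $\sigma(B)=\sigma(Z)=0$. Suppose that a $T$--$X$ link $B'\subseteq B$ is anticomplete to an $A$--$R$ link $Z'\subseteq Z$. Then $A,T,B',X,R,Z'$ is a domino with chord $AX$, contrary to Lemma~\ref{l:dom}.
\end{proof}

\section{Models of $K_{3,3}$}\label{s:33}

Consider a minimal model of $K_{3,3}$ with rows $A,B,C$. If $AY$ is thick, then by Lemma~\ref{l:priv}, $A$ is an $X$--$Z$ link and $Y$ is a $B$--$C$ link, each with at least two vertices. So the thick edges form a matching.

The rows $A,B$ and an $A$--$B$ link from each column form a thin model of $K_{2,3}$. Let $\sigma(A,B)$ be the sign of $A$ in it. Then
\[\sigma(A,B)\ne\sigma(B,A).\]
If $A$ is on no thick edge, then $\sigma(A,B)=\sigma(A)$. If $AY$ is thick, follow $Y$ from its $B$-end to the first vertex that sees $A$. When this vertex has $k$ neighbors in $A$, we have $\sigma(A,B)=k-1$. We use the same notation for columns.

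\begin{lemma}\label{l:one}
A minimal model of $K_{3,3}$ has a thick edge. Suppose that it has exactly one, $AY$. Name the other sets so that $\sigma(B)=\sigma(Z)=1$ and $\sigma(C)=\sigma(X)=0$. Let $a$ be the $X$-end of $A$ and $q$ the $C$-end of $Y$. Then:
\begin{enumerate}
\item[(i)] $A\sm a$ is anticomplete to $Y\sm q$, while $a$ sees $Y\sm q$ and $q$ sees $A\sm a$;
\item[(ii)] there is exactly one edge $cx$ with $c\in C$ and $x\in X$, and $axcqa$ is a hole.
\end{enumerate}
\end{lemma}

\begin{proof}
Without a thick edge, the three rows would have pairwise different signs. Now let $AY$ be the only thick edge. If $A\sm a$ sees $Y\sm q$, then $B,X,C,Z,A\sm a,Y\sm q$ is a domino with chord $BZ$, contrary to Lemma~\ref{l:dom}. Since neither $a$ nor $q$ meets all edges between $A$ and $Y$, (i) follows.

Apply Lemma~\ref{l:K} with $R=C$ and with $T$ the $A$--$B$ link in $Y$, which avoids $q$. It shows that every $B$--$C$ link in $X$ sees $a$. Exchanging rows and columns, every $X$--$Z$ link in $C$ sees $q$. Next apply Lemma~\ref{l:K} to the rows $A,C$, with $R=B$ and $T=\{q\}$. It shows that a $Y$--$Z$ link $P\subseteq C$ sees an $A$--$B$ link $Q\subseteq X$.

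By symmetry, assume that the port of $CX$ is a vertex $x\in X$, so that $x\in Q$. The part of $Q$ from $x$ to its $B$-end is a $B$--$C$ link, so it sees $a$. Thus $x$ is the $A$-end of $Q$ and is adjacent to $a$. Let $c$ be the neighbor of $x$ on $P$ closest to the $Z$-end. The part of $P$ from $c$ to its $Z$-end is an $X$--$Z$ link, so it sees $q$. Thus $c$ is the $Y$-end of $P$ and is adjacent to $q$. By minimality $P=C$, so $cx$ is the only edge between $C$ and $X$.

If $a$ and $q$ were nonadjacent, then $axcq$ would form a theta with two paths whose interiors lie in $A\sm a$ and in $Y\sm q$. This proves (ii).
\end{proof}

\begin{lemma}\label{l:two}
If a minimal model of $K_{3,3}$ has exactly two thick edges, $AY$ and $CX$, then $\sigma(B)=\sigma(Z)=0$ and $BZ$ is unavoidable.
\end{lemma}

\begin{proof}
Let $x$ be the $A$-end of $X$, $y$ the $C$-end of $Y$, and $c'$ the $Z$-end of $C$. Then $B,Y\sm y,A,Z,C,X\sm x$ is a domino with chord $BZ$. By Lemma~\ref{l:dom}, it suffices to show that $\sigma(B)=\sigma(Z)$.

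Suppose not. Exchanging rows and columns if necessary, assume that $\sigma(B)=1$ and $\sigma(Z)=0$. Then $\sigma(Y,Z)=\sigma(X,Z)=1$. Let $A'$ be the $Y$--$Z$ link in $A$. If $X\sm x$ sees $C\sm c'$, then $B,X\sm x,C\sm c',Y,A',Z$ is a domino with chord $BY$ and both signs $1$, which is impossible.

Since $CX$ is thick, $C\sm c'$ does see $X$. So the first vertex of $C$ from its $Y$-end that sees $X$ has $x$ as its only neighbor in $X$, and $\sigma(X,Y)=0$. Exchanging $(A,Y)$ with $(C,X)$ gives $\sigma(Y,X)=0$, a contradiction.
\end{proof}

\section{Reduced models}\label{s:red}

A model of $K_{3,t}$ is \emph{reduced} if the union of its rows is as small as possible. The next proof moves vertices between branch sets, a device also used in~\cite{BDD}.

\begin{lemma}\label{l:red}
In a reduced model, a row with at least two vertices is a link between two columns, and both its ends see the third column. We call this third column the \emph{center} of the row.
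\end{lemma}

\begin{proof}
Every non-cut vertex $a$ of the row has a private column. It also sees a second column, as otherwise we could move $a$ to its private column. So two non-cut vertices see a common column, and Lemma~\ref{l:priv} applies.
\end{proof}

Choose three rows of a reduced model, and in each column a minimal connected subset that sees them. The result is a minimal model of $K_{3,3}$, which we call a \emph{submodel}. Each of its thick edges joins a row to a subset of its center.

A vertex is \emph{even} (\emph{odd}) \emph{on} a row if it has a positive even (an odd) number of neighbors in it. Let $A$ and $B$ be rows that are $X$--$Z$ links, possibly with one vertex. By Lemma~\ref{l:basic}(ii) and~(iii):
\begin{equation}\label{e:par}
\begin{minipage}{0.85\textwidth}
For every $A$--$B$ link in $Y$, the $A$-end is even on $A$ if and only if the $B$-end is odd on $B$.
\end{minipage}
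\end{equation}
Note that if a row has center $X$ or $Z$, then one of its ends sees $X$ and $Z$ but not $Y$.

\begin{lemma}\label{l:same}
In a reduced model, let $A$ and $B$ be rows with center $Y$, and let $r$ be a vertex of another row that sees $X$ and $Z$ but not $Y$. Then $G$ has a hole of length four. Moreover, one of $X,Z$, called the \emph{side} of $A,B$, has the following properties. We state them for side $X$ and write $a,b$ for the $X$-ends of $A,B$. The first two also hold with $A$ and $B$ exchanged.
\begin{enumerate}
\item[(i)] If the $B$-end of an $A$--$B$ link in $Y$ is odd on $B$, then $b$ is its only neighbor in $B$.
\item[(ii)] The $B$-end of every $(A\sm a)$--$B$ link in $Y$ is odd on $B$.
\item[(iii)] Every $\{r\}$--$\{a,b\}$ link in $X$ ends at a common neighbor of $a$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $X,Z$ and $A,B,\{r\}$ form a thin model of $K_{2,3}$. Name $X$ and $Z$ so that $\sigma(X)=0$ and $\sigma(Z)=1$.

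Let $T$ be a link as in (i). By Lemma~\ref{l:K} with $R=\{r\}$, the edge $BX$ is unavoidable. So the $T$--$Z$ link in $B$ contains $b$, which proves (i). We also get:
\begin{equation}\label{e:block}
\text{If a link as in (i) exists, then every $A$--$\{r\}$ link in $X$ sees $b$.}
\end{equation}
If $T$ is a link as in (ii), then $B,X,\{r\},Z,A\sm a,T$ is a domino with chord $BZ$. Since $\sigma(Z)=1$, Lemma~\ref{l:dom} gives $\sigma(B)=0$, which proves (ii).

The $Z$-ends of $A$ and $B$ see $Y$, so $Y$ contains an $(A\sm a)$--$(B\sm b)$ link $L=l\dots l'$. We claim that $a$ sees $L\sm l$. Otherwise $L$ is an $A$--$(B\sm b)$ link, so $l$ is odd on $A$ by (ii). An initial segment of $L$ is an $A$--$B$ link, so by (i), $l$ does not see $A\sm a$. This contradiction proves the claim. Symmetrically, $b$ sees $L\sm l'$.

Thus the last vertex of $L$ that sees $A$ is odd on $A$, and it is the $A$-end of an $A$--$B$ link. The same holds for $B$ and the first vertex of $L$ that sees it. So the conclusion of \eqref{e:block} holds, and also holds with $A$ and $B$ exchanged. This proves (iii), and gives a common neighbor $x\in X$ of $a$ and $b$.

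If $a$ and $b$ have a common neighbor in $L$, we have a hole of length four. Suppose that they do not. The interior of $L$ does not see both $a$ and $b$, since it would contain a link contradicting \eqref{e:par}. Say it does not see $a$. Then $l'$ is adjacent to $a$, and hence not to $b$. Let $v$ be the last neighbor of $b$ on $L$. The paths $bxal'$ and $bvLl'$ form a theta with a path from $b$ to $l'$ whose interior lies in $B\sm b$, a contradiction.
\end{proof}

\begin{lemma}\label{l:three}
In a reduced model with at least four rows, there are no three rows each of which has one vertex or has center $Y$. The same holds for $X$ and $Z$.
\end{lemma}

\begin{proof}
Suppose that three such rows exist, and first that another row has center $X$ or $Z$. A submodel on the three rows has at most one thick edge. So it is as in Lemma~\ref{l:one}, whose notation we use, with a thick edge $AY'$ where $Y'\subseteq Y$. The $B$-end of $Y'$ is even on $B$. Thus $A$ and $B$ both have center $Y$, and Lemma~\ref{l:same} applies. By Lemma~\ref{l:one}(i), the $A$-end of the $A$--$B$ link in $Y'$ has $a$ as its only neighbor in $A$. So the side is $X$. But $Y'$ is an $(A\sm a)$--$B$ link, contrary to Lemma~\ref{l:same}(ii).

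Hence all rows are $X$--$Z$ links. Keep four of them, and replace $Y$ by a minimal connected subset that sees these four. By Lemma~\ref{l:one}, among any three of them, one is seen by at least two vertices of $Y$. So two rows $A,A'$ have this property, and by Lemma~\ref{l:priv}, $Y$ is a link between the other two, $B$ and $C$. By \eqref{e:par}, we may assume that its $C$-end $q$ is odd on $C$.

Lemma~\ref{l:one}(i), applied to the rows $A,B,C$, shows that $q$ sees $A$. So $q$ is even on $A$, by \eqref{e:par} for the $A$--$C$ link $\{q\}$. Likewise $q$ is even on $A'$. Now the $A$--$A'$ link $\{q\}$ contradicts \eqref{e:par}.
\end{proof}

\section{Proof of Theorem~\ref{th:34}}\label{s:34}

Suppose that $G$ is a counterexample. By Theorem~\ref{th:sign}, it is odd-signable. It has no hole of length four, so by Lemma~\ref{l:one}, every minimal model of $K_{3,3}$ has at least two thick edges. Take a reduced model of $K_{3,4}$.

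If every row has a center, then two rows have the same one. By Lemma~\ref{l:three}, another row has a different center, and Lemma~\ref{l:same} gives a hole of length four. So some row is $D=\{d\}$. By Lemma~\ref{l:three}, the other rows $A,B,C$ have distinct centers, say $X,Y,Z$ respectively. The following claim holds under every permutation of the pairs $(A,X)$, $(B,Y)$, $(C,Z)$.

\medskip\noindent\textbf{Claim.} If $X'\subseteq X$ is a minimal connected set that sees $A$, $C$ and $D$, then $AX'$ is thick, $X'$ is a $D$--$C$ link, and $X'$ is anticomplete to $B$.
\medskip

In a submodel on $A,C,D$, the row $D$ is on no thick edge, so both $A$ and $C$ are. This gives the first two statements. Suppose that $X'$ sees $B$. Then $X'$ is also a column of a submodel on $B,C,D$, in which $DX'$ is unavoidable by Lemma~\ref{l:two}. So the $B$--$C$ link in $X'$ contains the $D$-end of $X'$, and this end sees $B$. Hence the $D$--$A$ link in $X'$ is a minimal connected set that sees $A$, $B$ and $D$. Only one of its vertices sees $A$, contrary to the first statement with $B$ in place of $C$. This proves the claim.

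Let $X'\subseteq X$ and $Z'\subseteq Z$ be minimal connected sets that see $A,C,D$. Let $Y_1\subseteq Y$ be such a set for $A,B,D$, and $Y_2\subseteq Y$ one for $C,B,D$. By the claim, $X'\cup Z'$ is anticomplete to $B$, the set $Y_1$ is a $D$--$A$ link anticomplete to $C$, and $Y_2$ is a $D$--$C$ link. Let $y_i$ be the $D$-end of $Y_i$, and put
\[Y^*=(Y_1\sm y_1)\cup B\cup(Y_2\sm y_2),\qquad D^*=\{d,y_1\}.\]
Since $BY_1$ and $BY_2$ are thick, $Y^*$ is connected and sees $A$, $C$ and $y_1$. It is anticomplete to $\{d\}\cup X'\cup Z'$, and $y_1$ is anticomplete to $A\cup C$.

So the rows $A,C,D^*$ and the columns $X',Y^*,Z'$ form a model of $K_{3,3}$, which becomes minimal after shrinking $Y^*$. Its thick edges are $AX'$ and $CZ'$. But the $X'$--$Z'$ link $\{d\}$ of $D^*$ is anticomplete to $Y^*$, contrary to Lemma~\ref{l:two}. \qed

\section{Proof of Theorem~\ref{th:35}}\label{s:35}

Suppose that an odd-signable graph has a reduced model of $K_{3,5}$. By Lemma~\ref{l:three}, no row has only one vertex, since the other four would need distinct centers. By the same lemma, no three rows have the same center. So we may assume that two rows $A,B$ have center $Y$ and two rows $D,E$ have center $X$. Let $a',b',d',e'$ be their $Z$-ends. Lemma~\ref{l:same} applies to $A,B$ with $r=d'$ and to $D,E$ with $r=a'$.

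Let $S\in\{A,B\}$ and $U\in\{D,E\}$, and take an $S$--$U$ link in $Y$ and one in $X$. By Lemma~\ref{l:basic}, exactly one of the following holds: the $S$-end of the first is even on $S$, or the $U$-end of the second is even on $U$. We write $S\to U$ in the first case and $U\to S$ in the second. Since the two links are chosen independently, this does not depend on them. In a submodel, an arrow from one row to another means that $\sigma$ takes the value $1$ on this ordered pair.

\medskip\noindent\textbf{Step 1.} We may assume that $A\to D\to B\to E\to A$.
\medskip

Suppose that $A\to D$ and $B\to D$, and let $Y'\subseteq Y$ be a minimal connected set that sees $A,B,D$. If each of $A,B$ is seen by only one vertex of $Y'$, then an $A$--$B$ link in $Y'$ contradicts \eqref{e:par}. So, up to symmetry, $Y'$ is a $D$--$B$ link by Lemma~\ref{l:priv}. Its $B$-end is even on $B$, and one of its vertices is even on $A$. Thus $Y'$ still sees $A$ after either end of $A$ is deleted, and a final segment of $Y'$ contradicts Lemma~\ref{l:same}(ii). By symmetry, none of the four rows receives two arrows, so the four arrows form a directed cycle.

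The situation is now invariant under rotating this cycle by one step and exchanging $X$ and $Y$.

\medskip\noindent\textbf{Step 2.} The side of $A,B$ is $Z$.
\medskip

Otherwise, by Lemma~\ref{l:same}(iii), some path in $X$ is both a $D$--$A$ link and a $D$--$B$ link. This contradicts $A\to D\to B$.

\medskip\noindent\textbf{Step 3.} In a submodel with rows $A,B,D$ and columns $X',Y',Z'$, the thick edges are $DX'$ and $AY'$, and $\sigma(Z')=0$.
\medskip

The edge $DX'$ is thick because $\sigma(D,A)\ne\sigma(D,B)$. Suppose that it is the only one. Then $\sigma(B)=0$. By Lemma~\ref{l:one}(ii), some vertex of $B$ sees $X'$ and is the only vertex of $B$ that sees a second column. This vertex is the $X$-end of $B$, so the second column is $Y'$. An $A$--$B$ link in $Y'$ now contradicts Step~2 and Lemma~\ref{l:same}(i).

So there are exactly two thick edges. By Lemma~\ref{l:two}, $\sigma(Z')=0$ and the row on no thick edge has sign $0$. This row is $B$, since $\sigma(A,D)=1$. This proves Step~3.

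In such a submodel, $Y'$ is a $D$--$B$ link whose $B$-end is odd on $B$. By Lemma~\ref{l:same}(i), the only neighbor of this end in $B$ is $b'$. Moreover $\sigma(Y',Z')=1$, so $a'$ has an even number of neighbors in $Y'$, possibly none.

By the rotated form of Step~3, a submodel on $E,A,D$ has a column $P=y_1\dots y_n\subseteq Y$ that is a $D$--$E$ link and forms a thick edge with $A$. As above, $a'$ has an even number of neighbors in $P$. The path $P$ sees $B$. Indeed, otherwise adding a $P$--$B$ link would give a $D$--$B$ link and an $E$--$B$ link with the same $B$-end, contrary to $D\to B\to E$.

Let $y_1\dots y_i$ be the shortest initial segment of $P$ that sees both $A$ and $B$, and let $y_j\dots y_n$ be the shortest such final segment. They are columns of submodels on $A,B,D$ and on $A,B,E$. By Step~3 and symmetry:
\begin{itemize}
\item $y_ib'$ is the only edge between $y_1\dots y_i$ and $B$;
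\item $y_ja'$ is the only edge between $y_j\dots y_n$ and $A$;
\item $a'$ has an even number of neighbors in $y_1\dots y_i$.
\end{itemize}
If $j\le i$, then $y_j\dots y_i$ contradicts \eqref{e:par}. So $j>i$, and $a'$ has a positive even number of neighbors in $y_{i+1}\dots y_j$. Hence $j\ge i+2$, and the three sets
\[(A\sm a')\cup\{y_1,\dots,y_i\},\qquad (B\sm b')\cup\{y_j,\dots,y_n\},\qquad Z\]
are pairwise anticomplete. Each contains the interior of a path from $a'$ to $b'$. These paths form a theta, a contradiction. \qed

\section{Proof of Theorem~\ref{th:445}}\label{s:445}

In this section $G$ is (theta, prism)-free, and we return from signs to the types of~\cite{CHKTW}. Let $S$ be a branch set of degree three whose edges are thin. A \emph{tripod} of $S$ is an induced subgraph of the union of $S$ and its three ports that consists of three paths, possibly of length zero, ending at the ports. These paths start either at a common vertex, the \emph{hub}, or at the three vertices of a triangle, and are otherwise disjoint and anticomplete. A minimal connected induced subgraph containing the ports is a tripod; this is standard, see \cite[Lemma~2.1]{CHKTW}. Two vertices \emph{touch} if they are equal or adjacent.

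\begin{lemma}\label{l:touch}
Consider a model of $K_{2,3}$ or of the domino in which all edges at the two branch sets of degree three are thin, and choose a tripod of each. At least one of the tripods has a hub. If both do, then the hubs touch.
\end{lemma}

\begin{proof}
Replace the other branch sets by links. Together with the tripods, they induce a graph in which the two hubs or triangles are joined by three paths. Two hubs that do not touch give a theta. Two disjoint triangles give a prism.

Each triangle has at most one vertex outside its branch set, since the ports outside are pairwise nonadjacent. So two triangles that meet share exactly one vertex, which is a port. The other two paths then have length at least two, and we again get a prism.
\end{proof}

Let $A$ be an $X$--$Z$ link and let $v\in Y$ see $A$. We write $(A,v)$ for the tripod whose ports are $v$ and the ends of $A$. It has a triangle if $v$ has exactly two neighbors in $A$ and these are adjacent. Its hub is the neighbor of $v$ if there is only one, and is $v$ in all other cases.

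\begin{lemma}\label{l:edge}
If all rows of a model of $K_{3,t}$, where $t\ge3$, are $X$--$Z$ links, then some clique of size at most two in $Y$ sees at least $t-1$ rows.
\end{lemma}

\begin{proof}
We may assume that $Y$ is minimal and $|Y|\ge3$. For each non-cut vertex $v$ of $Y$, choose a private row $A_v$. By Lemma~\ref{l:touch}, at most one of the tripods $(A_v,v)$ has a triangle.

Suppose that $(A_u,u)$ and $(A_v,v)$ both have hubs. These hubs touch, so they are $u$ and $v$, and $uv$ is an edge. As $|Y|\ge3$, there is a third non-cut vertex; let $C$ be its row. Choose tripods of $X$ and $Z$ whose ports are ends of $A_u,A_v,C$. By Lemma~\ref{l:touch} and symmetry, that of $X$ has a hub $\xi$. The $X$--$\{v\}$ link $A'$ in $A_v$ is anticomplete to $Z$, since $v$ has at least two neighbors in $A_v$. So $A_u,\{u,v\},A',X,C,Z$ is a domino with chord $A_uX$. Hence $\xi$ touches $u$, which forces $\xi\in A_u$. Symmetrically $\xi\in A_v$, a contradiction.

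So $Y$ is a path $y_1\dots y_k$, where $y_1$ and $y_k$ have private rows $B$ and $C$, the tripod $(B,y_1)$ has a triangle, and $(C,y_k)$ has a hub $\gamma$. We show that $\{y_{k-1},y_k\}$ sees every row $A\ne B$.

Suppose not, and let $u$ and $u'$ be the first and last vertices of $Y$ that see $A$. No vertex of $A\cup\{u'\}$ touches $\gamma$. So by Lemma~\ref{l:touch} for $A$ and $C$, the tripod $(A,u')$ has a triangle. By the same lemma for $A$ and $B$, the tripod $(A,u)$ has a hub $\alpha$. In particular, $u'\ne y_1$.

Choose tripods of $X$ and $Z$ whose ports are ends of $A,B,C$. Let $a$ be the $X$-end of $A$. The domino $B,X,C,Z,A\sm a,Y\sm y_k$ with chord $BZ$ shows that the tripod of $Z$ has a hub $\zeta$. Symmetrically, that of $X$ has a hub $\xi$.

Let $A'$ be the $X$--$\{u'\}$ link in $A$, and $B'$ the $X$--$\{y_1\}$ link in $B$. Both are anticomplete to $Z$. The domino $C,u'Yy_k,A',X,B,Z$ with chord $CX$ shows that $\xi$ touches $\gamma$, so $\xi\notin A\cup B$. The domino $A,y_1Yu,B',X,C,Z$ with chord $AX$ shows that $\xi$ touches $\alpha$, so $\xi\notin C$. Thus $\xi\in X$, and symmetrically $\zeta\in Z$. They do not touch, contrary to Lemma~\ref{l:touch}.
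\end{proof}

We can now prove Theorem~\ref{th:445}. Suppose that $G$ has a minimal model of $K_{4,45}$. If each of three columns is seen by only one vertex of a row, then this row has a tripod for these columns that lies inside the row. Hubs inside different rows do not touch. So by Lemma~\ref{l:touch}, there are at most two such rows for each triple of columns, and at most eight in total.

By Lemma~\ref{l:priv}, each of the remaining rows, of which there are at least $37$, is a link between two columns. So seven rows are links between the same two columns $X,Z$. Let $Y,W$ be the other columns. By Lemma~\ref{l:edge}, there are cliques $K\subseteq Y$ and $K'\subseteq W$ of size at most two, and five rows that see both. Take a $K$--$K'$ link in each of these rows.

Color each link with the set of neighbors in $K$ of its $K$-end. There are at most three colors, so at most $2\cdot2\cdot1=4$ triples of links have three different colors. For any other triple, either one vertex of $K$ sees all three links, or one vertex of $K$ sees exactly two of them and the other vertex sees exactly the third. In both cases $K$ has a tripod for this triple with its hub in $K$. The same holds for $K'$. Among the ten triples, one therefore gives a hub in $K$ and a hub in $K'$. These do not touch, contrary to Lemma~\ref{l:touch}. \qed

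\section{Proof of Theorem~\ref{th:ex}}\label{s:ex}

\paragraph{Item (i).} The graph is a cyclic arrangement of three pyramids composed by 2-joins, an operation familiar from the study of even-hole-free graphs~\cite{V}. Explicitly, take the cycle
\[p_0\,s_0\,p_1\,s_1\,p_2\,s_2\,u\,q_0\,t_0\,q_1\,t_1\,q_2\,t_2\,v\,p_0\]
and add the edges $p_iq_i$, $p_it_i$ and $q_is_i$ for $i\in\mathbb Z_3$. The sets
\[\{p_0,s_0\},\ \{p_1,s_1\},\ \{p_2,s_2,u\},\ \{q_0,t_0\},\ \{q_1,t_1\},\ \{q_2,t_2,v\}\]
form a model of a cycle of length six with its three long diagonals, that is, of $K_{3,3}$.

In $D_i=\{p_i,q_i,s_i,t_i\}$, all pairs except $s_it_i$ are adjacent, and each vertex has exactly one neighbor outside. So a hole that meets $D_i$ does so in one of three ways: in $\{p_i,q_i\}$, in a path of length two from $s_i$ to $t_i$, or in an edge between $\{p_i,q_i\}$ and $\{s_i,t_i\}$. The first way occurs at $D_{i+1}$ if and only if the second occurs at $D_i$, and the hole then has length five or seven. Any other hole goes once around, using one edge of each $D_i$, and has length seven.

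\paragraph{Item (ii).} Let $F_0$ have vertices $a,c,d,y,z,z'$ and edges
\[ya,\ yc,\ yd,\ zc,\ zd,\ zz',\ z'a,\ z'c.\]
To obtain $F$, add $a_1$ and $y_1$, each adjacent to $a$ and $y$, and add $c_1$ and $z_1$, each adjacent to $c$ and $z$. Call $a_1,y_1,c_1,z_1,d$ the \emph{terminals}. Finally, add a clique $K$ with one vertex $\bar v$ for each terminal $v$, and the five edges $v\bar v$. A model of $K_{3,4}$ is given by
\begin{align*}
\text{rows: }&\{d\},\ \{a,a_1\},\ \{c,c_1\},\ \{\bar y_1,\bar z_1\};\\
\text{columns: }&\{y,y_1\},\ \{z,z',z_1\},\ \{\bar d,\bar a_1,\bar c_1\}.
\end{align*}

Give weight $0$ to $yc$ and weight $1$ to all other edges. No triangle contains $yc$, so triangles have weight $1$. The four vertices of $F\sm F_0$ are simplicial in $F$. Hence the holes of $F$ are $ydzcy$, $yaz'cy$ and $yaz'zdy$, and they have weight $1$.

Any other hole consists of a path of $F$ between two terminals and three more edges. The possible interiors of this path are:
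\begin{itemize}
\item $a$ or $y$, between $a_1$ and $y_1$, and $c$ or $z$, between $c_1$ and $z_1$;
\item $y$ or $az'z$, from $\{a_1,y_1\}$ to $d$;
\item $z$ or $cy$, from $\{c_1,z_1\}$ to $d$;
\item $yc$, $ydz$, $az'c$ or $az'z$, from $\{a_1,y_1\}$ to $\{c_1,z_1\}$.
\end{itemize}
In each case the path has weight $0$. So the graph is odd-signable, and Theorem~\ref{th:sign} applies.

\paragraph{Item (iii).} Take a vertex $y$, a path $X=x_1\dots x_{6t}$, a clique $Z=\{z_1,\dots,z_t\}$, and paths $A_i=a_i^0\dots a_i^6$ for $1\le i\le t$. Join $y$ to $a_i^0,a_i^2,a_i^4,a_i^6$, join $a_i^0$ to $x_{6i-4},x_{6i-2},x_{6i}$, and join $a_i^6$ to $z_i$. The rows $A_i$ and the columns $X,\{y\},Z$ form a model of $K_{3,t}$. All triangles lie in the clique $Z$, so there is no prism.

Suppose that there is a theta. As in the layered wheels of~\cite{ST}, three consecutive neighbors on a path prevent most vertices from being branch vertices. Let $(v_1,v_2,v_3)$ be $(a_i^2,a_i^4,a_i^6)$ or $(x_{6i-4},x_{6i-2},x_{6i})$. These vertices have degree at most three. Two consecutive ones are opposite on a cycle of length four that has a vertex of degree two. If one of the two is a branch vertex, then the theta contains this cycle, so the other is the second branch vertex. Hence if any $v_k$ is a branch vertex then all three are, which is impossible.

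No $z_i$ has three pairwise nonadjacent neighbors, and $y$ is adjacent to every $a_i^0$. So the branch vertices are $a_i^0$ and $a_j^0$ for some $i<j$. Every path between them meets one of $\{y\}$, $\{x_{6i}\}$ and $Z$, and each of these cliques meets at most one path of the theta. So one path contains $y$ and another meets $Z$. The latter has some $a_k^6$ in its interior, and $a_k^6$ is adjacent to $y$, a contradiction. \qed

\section{Open questions}\label{s:open}

For $3\le s\le t$, Theorems~\ref{th:35} and~\ref{th:ex} decide whether $K_{s,t}$ is an induced minor of an odd-signable graph, except when $s=t=4$. For (theta, prism)-free graphs, Theorems~\ref{th:445} and~\ref{th:ex} leave the cases $4\le s\le t\le44$. We have not been able to close these gaps. The following would close both.

\begin{conjecture}
Every graph with a $K_{4,4}$ induced minor contains a theta or a prism.
\end{conjecture}

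All three of our constructions contain triangles. They therefore have no bearing on the other conjecture of~\cite{CHKTW}, that a triangle-free graph with a $K_6$ minor has a $K_{3,3}$ induced minor.

\end{document}
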